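\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thmm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}

\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bE{{\mathbb E}}
\newcommand\bP{{\mathbb P}}
\newcommand\bS{{\mathbb S}}
\newcommand\cE{{\mathcal E}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\cR{{\mathcal R}}
\newcommand\cT{{\mathcal T}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\ve{\varepsilon}
\newcommand\oU{\overline U}
\newcommand\ua{\underline a}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\title[The weak coupling limit]{A short proof of the weak coupling limit
for an anharmonic crystal with conservative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
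Liverani and Olla proved that the energies of finitely many weakly coupled
anharmonic oscillators, whose momenta are rotated by a noise, converge to a
conservative Ginzburg--Landau diffusion. We give a short, self-contained
proof. Hypocoercivity and H\"ormander's theorem are both replaced by one
compactness lemma, proved by integration by parts. The limit is obtained
for every initial condition with positive energies.
\end{abstract}
\maketitle

\section{Introduction}

How the diffusion of heat arises from the mechanics of a crystal is still,
for the most part, an open mathematical question \cite{BLR}. One way to
approach it is to separate two limits. First the coupling $\ve$ between a
fixed number of atoms is sent to zero, and one looks for a closed evolution
of their energies at times of order $\ve^{-2}$. Then one studies that
evolution on large spatial scales, in the spirit of \cite{Va}.

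Liverani and Olla \cite{LO} carried out the first step for anharmonic
oscillators with a noise that preserves each kinetic energy. Dolgopyat and
Liverani \cite{DL} did so for coupled geodesic flows in negative curvature.
Here we give a new proof of the theorem of \cite{LO}.

The difficulty lies in the Poisson equation for the generator $L_0$ of the
uncoupled system. The noise acts in few directions, and yet the solution
must be differentiated in all of them, also across the energy shells. In
\cite{LO} existence comes from a hypocoercive spectral gap in the style of
\cite{Vi}, and smoothness on a shell from H\"ormander's theorem \cite{Ho}.
Tightness is then proved by a forward--backward martingale decomposition,
the equations are closed by an ergodic argument in equilibrium, a cutoff on
high energies is removed, and uniqueness for the degenerate limit is
obtained from \cite{CC}.

Our proof rests on two observations. The first is that no rate of mixing is
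needed. It is enough to know that a sequence $u_n$ tending to zero in
$L^2$, with $u_n$ and $L_0u_n$ bounded in $H^1$, tends to zero in $H^1$.
This holds because the vector fields $Z$ for which $Zu_n\to0$ are stable
under bracketing with the drift and with the noise (Lemma \ref{lem:comp}).
The verification takes a few integrations by parts. It involves no modified
norm, no choice of constants and no fractional derivative, and it yields
solutions of the Poisson equation that are smooth in all variables.

The second observation is that the energies stay in a compact subset of the
open orthant, with probability close to one. There we can correct any test
function to second order in $\ve$. The resulting identity
\eqref{eq:mart} gives the confinement itself, tightness and the limit
equation. Uniqueness reduces to the case of locally Lipschitz coefficients.

Several ideas are borrowed. Corrected test functions go back to Kurtz
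\cite{Ku} and to Papanicolaou, Stroock and Varadhan \cite{PSV}.
Lemma \ref{lem:comp} is a qualitative version, in integer Sobolev norms, of
Kohn's commutator argument \cite{Ko}. The passage from compactness to
global regularity by elliptic regularization follows Kohn and Nirenberg
\cite{KN}. Poisson equations with a parameter are studied in \cite{PV},
and for H\"ormander operators in \cite{Li}, by means of subelliptic
estimates. From \cite{LO} we keep the signed square root of the energy as a
coordinate, the choice of brackets, the differentiation of the Poisson
equation in the energy, and a parity argument involving $V$. The use of the
bare energies, and of their logarithms to exclude the boundary, appears in
\cite{DL}. The averaged generator is identified through its Dirichlet form
in \cite{BHLLO}. No result of these papers is assumed: we use only textbook
facts on Sobolev spaces, elliptic operators and stochastic calculus.

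\tableofcontents

\section{The model}\label{sec:model}

Fix a finite set $\Lambda\subset\bZ^d$, an integer $\nu\ge2$ and
$\sigma>0$. We write $i\sim k$ for nearest neighbors in $\Lambda$, and
$\sum_{\{i,k\}}$ for the sum over unordered pairs of neighbors. A
configuration is $z=(q_i,p_i)_{i\in\Lambda}\in(\bR^{2\nu})^\Lambda$. The
bare energies and the Hamiltonian are
\[
e_i=\tfrac12|p_i|^2+U(q_i),\qquad
H_\ve=\sum_ie_i+\ve\sum_{\{i,k\}}V(q_i-q_k).
\]
The hypotheses are those of \cite{LO}: $U(q)=\oU(|q|^2)$, the functions
$\oU$ and $V$ are smooth, and for some $c>0$
\begin{equation}\label{eq:hyp}
\oU(0)=0,\quad c^{-1}\le\oU'\le c,\quad V(-q)=V(q),\quad
|\nabla V|^2\le cU .
\end{equation}

Let $J$ run over the standard basis of the antisymmetric $\nu\times\nu$
matrices. Then $\sum_JJ^2=-(\nu-1)I$, and the vectors $Jv$ span $v^\perp$
if $v\ne0$. Set
\begin{gather*}
X_{i,J}=Jp_i\cdot\partial_{p_i},\qquad S=\sum_{i,J}X_{i,J}^2,\qquad
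A=\sum_i\big(p_i\cdot\partial_{q_i}-\nabla U(q_i)\cdot\partial_{p_i}\big),\\
L_*=-\sum_i\sum_{k\sim i}\nabla V(q_i-q_k)\cdot\partial_{p_i}.
\end{gather*}
The microscopic process $z(t)$ is the diffusion with generator
\[
L_\ve=L_0+\ve L_*,\qquad L_0=A+\sigma^2S .
\]

This process conserves $H_\ve$. By \eqref{eq:hyp} we have
$|V(q)-V(0)|\le\frac c2|q|^2$ and $|q_i|^2\le ce_i$. So, up to an additive
constant, $H_\ve$ lies between $\frac12H_0$ and $\frac32H_0$ for all small
$\ve$. For such $\ve$ the process does not explode, and
\begin{equation}\label{eq:bound}
H_0(z(t))\le3H_0(z(0))\qquad\text{for all }t\ge0 .
\end{equation}

\section{The results}\label{sec:results}

Put $e=(e_i)_{i\in\Lambda}$, $\cO=(0,\infty)^\Lambda$ and
$\Omega=\{z:e(z)\in\cO\}$. For one oscillator, the density of states
$\cZ(a)$ and the microcanonical probability $\mu_a$ on the shell of energy
$a>0$ are given by the disintegration $dq\,dp=\mu_a\,\cZ(a)\,da$. For
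$\ua\in\cO$ let $\mu_{\ua}=\bigotimes_i\mu_{a_i}$ and
$\cZ(\ua)=\prod_i\cZ(a_i)$. The measure $\mu_{\ua}$ is invariant under each
reflection $p_i\mapsto-p_i$. The fields $A$ and $X_{i,J}$ preserve $e$ and
Lebesgue measure, so they are antisymmetric in $L^2(\mu_{\ua})$.

The processes of interest are
\[
\cE^\ve_i(t)=\Big(e_i+\frac\ve2\sum_{k\sim i}V(q_i-q_k)\Big)
\big(z(\ve^{-2}t)\big).
\]
Let $j_{ik}=\frac12\nabla V(q_i-q_k)\cdot(p_i+p_k)=-j_{ki}$ be the energy
current. Write $\bE_{a,b}$ for the expectation for two uncoupled
oscillators started from $\mu_a\otimes\mu_b$, and define
\begin{align}
\gamma^2(a,b)&=\lim_{T\to\infty}\int_0^T
 \bE_{a,b}\big(j_{12}(t)\,j_{12}(0)\big)\,dt,\label{eq:gamma}\\
\alpha(a,b)&=\frac{(\partial_a-\partial_b)
 \big[\cZ(a)\cZ(b)\gamma^2(a,b)\big]}{\cZ(a)\cZ(b)}.\label{eq:alpha}
\end{align}
Proposition \ref{prop:coef} below shows that these definitions make sense.

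\begin{thmm}\label{thm:main}
Let $z(0)$ have any law, independent of $\ve$, that is concentrated on
$\Omega$. As $\ve\to0$, the process $\cE^\ve$ converges in law in
$C([0,\infty),\bR^\Lambda)$ to the solution of
\begin{equation}\label{eq:sde}
d\cE_i=\sum_{k\sim i}\alpha(\cE_i,\cE_k)\,dt
 +\sum_{k\sim i}\sqrt2\,\gamma(\cE_i,\cE_k)\,dB_{ik},
\end{equation}
with $\cE(0)$ distributed as $e(z(0))$. Here $B_{ik}=-B_{ki}$ are standard
Brownian motions, independent for distinct bonds. The weak solution of
\eqref{eq:sde} in $[0,\infty)^\Lambda$ with this initial law is unique, and
it never leaves $\cO$.
\end{thmm}

With $D_{ik}=\partial_{a_i}-\partial_{a_k}$, the generator of
\eqref{eq:sde} is
\begin{equation}\label{eq:gen}
\begin{split}
\cL f&=\sum_{\{i,k\}}\big(\gamma^2(a_i,a_k)D_{ik}^2f
 +\alpha(a_i,a_k)D_{ik}f\big)\\
&=\frac1{\cZ(\ua)}\sum_{\{i,k\}}
 D_{ik}\big(\cZ(\ua)\gamma^2(a_i,a_k)D_{ik}f\big).
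\end{split}
\end{equation}

The analytic input is the following statement, proved in Sections
\ref{sec:shells}--\ref{sec:reg}.

\begin{thmm}\label{thm:poisson}
For every $g\in C^\infty(\Omega)$ there is $\cR g\in C^\infty(\Omega)$ such
that, on each shell $\{e=\ua\}$,
\[
-L_0\cR g=g-\mu_{\ua}(g),\qquad\mu_{\ua}(\cR g)=0 .
\]
On each shell these two conditions have only one smooth solution.
\end{thmm}

By uniqueness, $\cR$ is linear and commutes with multiplication by smooth
functions of $e$. Also, if $g$ depends only on the sites in
$\Lambda'\subset\Lambda$, then so does $\cR g$: apply the theorem to
$\Lambda'$. In Section \ref{sec:coef} we prove:

\begin{prop}\label{prop:coef}
The limit \eqref{eq:gamma} exists and equals
$(\mu_a\otimes\mu_b)(j_{12}\,\cR j_{12})$. There are
$G,G_1\in C^\infty([0,\infty)^2)$, with $G$ symmetric and nonnegative, such
that
\[
\gamma^2(a,b)=ab\,G(a,b),\qquad
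\alpha(a,b)=\nu(b-a)G(a,b)+ab\,G_1(a,b).
\]
\end{prop}

\begin{rem}
Theorem \ref{thm:main} contains \cite[Theorem 1]{LO}, where the initial law
has a square integrable density with respect to the Gibbs measure. Here a
single point of $\Omega$ is allowed. In the arXiv version of \cite{LO} the
equation is displayed without the factor $\sqrt2$. The martingales
constructed in Section 4.2 there have quadratic variation
$2\int\gamma^2dt$, in agreement with \eqref{eq:sde}. This is also the
normalization for which the measures $\cZ(\ua)e^{-\beta\sum_ia_i}d\ua$ are
reversible.
\end{rem}

\begin{rem}
The exponential mixing estimate \cite[Theorem 2]{LO}, with its uniformity
in the energies and its dependence on $\sigma$, is neither used nor
reproved here.
\end{rem}

\section{Proof of the main theorem}\label{sec:proof}

In this section we take Theorem \ref{thm:poisson} and Proposition
\ref{prop:coef} for granted. It suffices to treat a deterministic
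$z(0)\in\Omega$, since the general case follows by dominated convergence.
Let
\[
E=3H_0(z(0)),\qquad\ua^\ve(t)=e(z(\ve^{-2}t)).
\]
By \eqref{eq:bound}, $\sum_ia_i^\ve(t)\le E$ and
$\sup_t|\cE^\ve(t)-\ua^\ve(t)|=O(\ve)$. We may therefore work with
$\ua^\ve$.

\subsection{Corrected test functions}

We have $L_*e_i=\sum_{k\sim i}w_{ik}$, where
\begin{equation}\label{eq:w}
w_{ik}=-\nabla V(q_i-q_k)\cdot p_i=-j_{ik}-\tfrac12L_0V(q_i-q_k).
\end{equation}
Write $Q(g,h)=\mu_{\ua}(g\,\cR h)$, a function of $\ua$. The next lemma
uses only Theorem \ref{thm:poisson}.

\begin{lem}\label{lem:Q}
If $i\sim k$ and $l\sim m$, then $Q(w_{ik},w_{lm})=Q(j_{ik},j_{lm})$. This
quantity vanishes unless $\{i,k\}=\{l,m\}$.
\end{lem}

\begin{proof}
Let $g$ be odd under $p\mapsto-p$, and let $\phi$ depend only on $q$. Then
$L_0\phi=A\phi$ is odd as well, and the adjoint of $L_0$ in
$L^2(\mu_{\ua})$ maps $\phi$ to $-L_0\phi$. Hence
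\begin{align*}
Q(g,L_0\phi)&=-\mu_{\ua}\big(g\,(\phi-\mu_{\ua}(\phi))\big)=0,\\
Q(L_0\phi,g)&=-\mu_{\ua}(\phi\,L_0\cR g)=\mu_{\ua}(\phi g)=0 .
\end{align*}
By \eqref{eq:w} we may thus exchange $w$ and $-j$ in either argument of
$Q$. If the two bonds differ, then since $j_{ik}=-j_{ki}$ we may assume
that $i\notin\{l,m\}$. Now $w_{ik}$ is odd in $p_i$, while $\cR j_{lm}$
does not depend on $p_i$. So $Q(w_{ik},j_{lm})=0$.
\end{proof}

\begin{lem}\label{lem:test}
For each $f\in C_c^\infty(\cO)$ there are a constant $C_f$ and continuous
martingales $N^\ve$, with $N^\ve_0=0$ and $d\la N^\ve\ra_t\le C_f\,dt$,
such that for all $t$
\begin{equation}\label{eq:mart}
\Big|f(\ua^\ve(t))-f(\ua^\ve(0))-\int_0^t\cL f(\ua^\ve(s))\,ds
 -N^\ve_t\Big|\le C_f\,\ve(1+t).
\end{equation}
\end{lem}

\begin{proof}
Identify $f$ with $f\circ e$, and set $f_1=\cR L_*f$ and $f_2=\cR L_*f_1$.
These functions are smooth, and they vanish outside the compact set
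$e^{-1}(\operatorname{supp}f)\subset\Omega$. We extend them by zero. The
function $L_*f=\sum_i\sum_{k\sim i}w_{ik}\partial_{a_i}f$ is odd in $p$, so
$L_0f_1=-L_*f$. Since $L_0f=0$, the function $F=f+\ve f_1+\ve^2f_2$
satisfies
\[
\ve^{-2}L_\ve F=L_*f_1+L_0f_2+\ve L_*f_2=\mu_e(L_*f_1)+\ve L_*f_2 .
\]

To compute the first term on the right, let $\phi\in C_c^\infty(\cO)$. The
field $L_*$ is divergence free, hence
\[
\int\phi\,\mu_{\ua}(L_*f_1)\,\cZ\,d\ua
=\int\phi\,L_*f_1\,dz=-\int(L_*\phi)f_1\,dz
=-\int Q(L_*\phi,L_*f)\,\cZ\,d\ua .
\]
By Lemma \ref{lem:Q} and Proposition \ref{prop:coef},
\[
Q(L_*\phi,L_*f)=\sum_{\{i,k\}}\gamma^2(a_i,a_k)\,D_{ik}\phi\,D_{ik}f .
\]
Comparing with \eqref{eq:gen}, we find $\mu_{\ua}(L_*f_1)=\cL f(\ua)$.

Now It\^o's formula for $F(z(\ve^{-2}t))$ gives \eqref{eq:mart}. Since
$X_{i,J}f=0$, the martingale satisfies
$d\la N^\ve\ra_t=2\sigma^2\sum_{i,J}(X_{i,J}(f_1+\ve f_2))^2\,dt$, and this
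density is bounded.
\end{proof}

\subsection{Tightness}

On the set $\{\ua\in\cO:\sum_ia_i\le E\}$ consider the function
$\psi(\ua)=\sum_i\log(E/a_i)\ge0$. Its sublevel sets
$K_\lambda=\{\psi\le\lambda\}$ are compact subsets of $\cO$. By Proposition
\ref{prop:coef}, with $G$ and $G_1$ evaluated at $(a_i,a_k)$,
\begin{equation}\label{eq:lyap}
\cL\psi=\sum_i\sum_{k\sim i}
\Big(-(\nu-1)\frac{a_k}{a_i}G+\nu G-a_kG_1\Big)\le C_E .
\end{equation}
The constant does not depend on $\lambda$, because $G\ge0$.

Fix $T>0$ and $\lambda>\psi(e(z(0)))$, and let $\tau$ be the first time at
which $\psi(\ua^\ve)=\lambda$. Apply \eqref{eq:mart} at time
$\tau\wedge T$ to a function $f$ equal to $\psi$ near $K_\lambda$. Taking
expectations gives
\begin{equation}\label{eq:conf}
\limsup_{\ve\to0}\bP(\tau\le T)\le\frac{\psi(e(z(0)))+C_ET}{\lambda}.
\end{equation}

Next take $f$ equal to $a_i$ near $K_\lambda$. On the event $\{\tau>T\}$,
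the process $a_i^\ve$ is uniformly within $O(\ve)$, on $[0,T]$, of
\[
a_i^\ve(0)+\int_0^t\cL f(\ua^\ve(s))\,ds+N^\ve_t .
\]
By Burkholder's inequality the increments of this process have fourth
moments at most $C|t-s|^2$, so it is tight by Kolmogorov's criterion. As
$\lambda$ is arbitrary, \eqref{eq:conf} shows that for every $\eta>0$
\[
\lim_{\delta\to0}\limsup_{\ve\to0}\,
\bP\Big(\sup_{s,t\le T,\ |s-t|\le\delta}
|\ua^\ve(t)-\ua^\ve(s)|>\eta\Big)=0 .
\]
Thus $\ua^\ve$ is tight along every sequence $\ve\to0$.

\subsection{Identification of the limit}

Let $\cE$ be a limit in law along such a sequence. The paths that stay in
$K_\lambda$ up to time $T$ form a closed set. So \eqref{eq:conf} shows that
$\cE$ stays in $\cO$ almost surely. For $f\in C_c^\infty(\cO)$, both $f$
and $\cL f$ are bounded and continuous on $\bR^\Lambda$. Passing to the
limit in \eqref{eq:mart}, we see that
$f(\cE(t))-\int_0^t\cL f(\cE(s))\,ds$ is a martingale. After localization,
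$\cE$ solves the local martingale problem for $\cL$, and it is therefore a
weak solution of \eqref{eq:sde} \cite[Proposition 5.4.6]{KS}.

It remains to prove uniqueness. Any solution of \eqref{eq:sde} starting
from $e(z(0))$ conserves $\sum_i\cE_i$. By It\^o's formula and
\eqref{eq:lyap}, it satisfies the bound \eqref{eq:conf}, so it never leaves
$\cO$. The function $\gamma^2$ is smooth and nonnegative on $(0,\infty)^2$,
so Taylor's formula gives $|\nabla\gamma^2|^2\le C\gamma^2$ on compact
subsets. Hence $\gamma$, like $\alpha$, is locally Lipschitz there. Locally
Lipschitz coefficients give pathwise uniqueness, which implies uniqueness
in law \cite[Theorem 5.2.5 and Proposition 5.3.20]{KS}. All limits thus
coincide, and Theorem \ref{thm:main} is proved. \qed

\section{Coordinates and brackets on the energy shells}\label{sec:shells}

We first identify all the shells of one oscillator with the unit sphere
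$\bS\subset\bR^{2\nu}$, whose normalized volume we denote by $dx$. For
$r\in\bR$ let
\[
U_r(q)=|q|^2\int_0^1\oU'(tr^2|q|^2)\,dt,\qquad
\Gamma_r=\big\{\tfrac12|p|^2+U_r(q)=1\big\}.
\]
Then $U_r(q)=r^{-2}U(rq)$ for $r\ne0$. For every $r$ we have
$\nabla U_r(q)=\theta q$, with $\theta=2\oU'(r^2|q|^2)>0$.

Along each ray from the origin, $\frac12|p|^2+U_r(q)$ increases from $0$ to
$\infty$ with positive derivative. By the implicit function theorem,
$\Gamma_r=\{\ell(r,x)x:x\in\bS\}$ with $\ell$ smooth and positive. The
function $\ell$ is even in $r$, and depends on $x=(q,p)$ only through $|q|$
and $|p|$. The smooth map
\[
\Phi(r,x)=r\,\ell(r,x)\,x
\]
restricts to a diffeomorphism from $(0,\infty)\times\bS$ onto
$\bR^{2\nu}\setminus\{0\}$. For each $r\neq0$ it sends $\{r\}\times\bS$
onto the shell of energy $r^2$.

Let $A_r$ be the field $p\cdot\partial_q-\theta q\cdot\partial_p$ on
$\Gamma_r$, carried to $\bS$ by radial projection. It is smooth in $(r,x)$
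and even in $r$. For $r\ne0$, the map $\Phi(r,\cdot)$ carries $A_r$ to $A$,
and it carries the rotation field $X_J=Jp\cdot\partial_p$ of $\bS$ to the
field $X_J$ of the shell. In polar coordinates, with $a=r^2$,
\[
dq\,dp=a^{\nu-1}\rho(r,x)\,da\,dx,\qquad
\rho=\mathrm{const}\cdot\ell^{2\nu-1}\,\partial_r(r\ell).
\]
The function $\rho$ is smooth and positive on $\bR\times\bS$, and even in
$r$ and in $x$. Consequently
\begin{equation}\label{eq:Z}
\cZ(r^2)=r^{2\nu-2}\int\rho(r,x)\,dx,
\end{equation}
and for $r\ne0$ the microcanonical measure corresponds to the probability
$m_r$ proportional to $\rho(r,x)\,dx$. The fields $A_r$ and $X_J$ are
antisymmetric in $L^2(m_r)$ for $r\ne0$, and by continuity also for $r=0$.

For the whole system we take products and keep the notation. Thus
$r\in\bR^\Lambda$, and $L_0$ becomes the smooth family of operators
\[
\widetilde L_r=A_r+\sigma^2S\qquad\text{on }M=\bS^\Lambda .
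\]
A family of vector fields is \emph{bracket generating} if the Lie algebra
that it generates spans the tangent space at every point.

\begin{lem}\label{lem:br}
For every $r\in\bR^\Lambda$, the fields $A_r$ and $X_{i,J}$ are bracket
generating on $M$.
\end{lem}

\begin{proof}
We compute on $\Gamma_r$. For one oscillator,
\[
Y_J:=[X_J,A_r]=Jp\cdot\partial_q+\theta Jq\cdot\partial_p,\qquad
\sum_J[X_J,Y_J]=-(\nu-1)A_r .
\]
Bracketing with $X_{i,J}$ involves only the site $i$. So the second
identity puts the drift of each single site in the Lie algebra, and it
suffices to find $2\nu-1$ independent directions for one oscillator.

If $p\ne0$, the $q$-components of $A_r$ and the $Y_J$ span $\bR^\nu$. The
$X_J$ have no $q$-component and give $\nu-1$ further directions.

If $p=0$, then $q\ne0$. Now $A_r$ and the $Y_J$ have no $q$-component, and
their $p$-components span $\bR^\nu$. The $q$-components of the $[A_r,Y_J]$
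are the vectors $-2\theta Jq$, which give $\nu-1$ further directions.
\end{proof}

\section{Compactness}\label{sec:comp}

Let $\Delta$ be the Laplacian of the product of round spheres $M$. Write
$\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and the norm of
$L^2(M,dx)$, and $\|u\|_s=\|(1-\Delta)^{s/2}u\|$ for the norm of $H^s$. The
adjoint of a vector field $Y$ is $Y^*=-Y-\operatorname{div}Y$. A Killing
field, that is, a generator of isometries, is antisymmetric and commutes
with $\Delta$.

\begin{lem}\label{lem:comp}
Let $L_n=A_n+\sum_{l=1}^mX_{l,n}^2$, where the $X_{l,n}$ are Killing
fields. Suppose that the vector fields $A_n,X_{1,n},\dots,X_{m,n}$ converge
in $C^\infty$ to a bracket generating family. If $u_n\in C^\infty(M)$
satisfy
\[
\sup_n\big(\|u_n\|_1+\|L_nu_n\|_1\big)<\infty,\qquad\|u_n\|\to0,
\]
then $\|u_n\|_1\to0$.
\end{lem}

\begin{proof}
We drop the index $n$. A \emph{field} will mean a sequence of vector fields
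that converges in $C^\infty$. For any field $Z$ the sequence $Zu$ is
bounded in $L^2$. We call $Z$ \emph{negligible} if $\|Zu\|\to0$.
Integration by parts gives, for smooth $v$,
\begin{equation}\label{eq:energy}
\sum_l\|X_lv\|^2=\la Av,v\ra-\la Lv,v\ra\le C\|v\|^2+\|Lv\|\,\|v\| .
\end{equation}

\emph{Step 1: second derivatives along the noise.} Since $X_l$ commutes
with $\Delta$,
\[
\sum_l\|\nabla X_lu\|^2=\la\Delta u,Lu\ra-\la\Delta u,Au\ra
\le\|u\|_1\|Lu\|_1+C\|u\|_1^2 .
\]
Here we used
$\nabla u\cdot\nabla Au=\frac12A|\nabla u|^2+O(|\nabla u|^2)$. So $X_lu$ is
bounded in $H^1$. For any field $W$ it follows that
\[
LWu=WLu+[A,W]u+\sum_l\big(2[X_l,W]X_lu+[X_l,[X_l,W]]u\big)
\]
is bounded in $L^2$. Taking $v=Wu$ in \eqref{eq:energy}, we obtain
\begin{equation}\label{eq:key}
\|LWu\|\le C_W,\qquad\|X_lWu\|^2\le C_W\|Wu\| .
\end{equation}

\emph{Step 2: $X_l$ and $A$ are negligible.} For $X_l$ take $v=u$ in
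\eqref{eq:energy}. Then $\|X_l^2u\|\to0$ by \eqref{eq:key}. Moreover
\[
\|Lu\|^2=\la u,A^*Lu\ra-\sum_l\la X_lu,X_lLu\ra\to0 .
\]
Hence $Au=Lu-\sum_lX_l^2u$ tends to zero in $L^2$.

\emph{Step 3: if $Z$ is negligible and $Y\in\{A,X_1,\dots,X_m\}$, then
$W=[Y,Z]$ is negligible.} Write $\approx$ for equality up to a term that
tends to zero. Integrating by parts and commuting in turn,
\begin{align*}
\la YZu,Wu\ra&\approx-\la Zu,YWu\ra,\\
\la ZYu,Wu\ra&\approx-\la Yu,ZWu\ra\approx-\la Yu,WZu\ra
\approx\la WYu,Zu\ra\approx\la YWu,Zu\ra .
\end{align*}
Indeed each error is at most $C(\|Yu\|+\|Zu\|)\|u\|_1$. Subtracting the two
lines,
\[
\|Wu\|^2\approx-2\la Zu,YWu\ra .
\]
If $Y=X_l$, the right side tends to zero because $X_lWu$ is bounded, by
\eqref{eq:key}. If $Y=A$, we write
\[
\la Zu,AWu\ra=\la Zu,LWu\ra+\sum_l\la X_lZu,X_lWu\ra .
\]
By \eqref{eq:key}, in each of these products the first factor tends to zero
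and the second is bounded.

\emph{Conclusion.} By Steps 2 and 3, every nested bracket
$[Y_1,[Y_2,\dots,Y_k]\cdots]$ of $A$ and the $X_l$ is negligible. Since $M$
is compact, the limits of finitely many of them, say $Z_1,\dots,Z_h$, span
every tangent space. For large $n$ we then have
$|\nabla u|^2\le C\sum_{k\le h}|Z_ku|^2$ pointwise, and so
$\|\nabla u\|\to0$.
\end{proof}

\section{Global regularity}\label{sec:reg}

Theorem \ref{thm:poisson} is the case $I=(0,\infty)^\Lambda$ of the next
proposition, read through $\Phi$.

\begin{prop}\label{prop:poisson}
Let $I\subset\bR^\Lambda$ be open and $g\in C^\infty(I\times M)$. There is
$u\in C^\infty(I\times M)$ such that, for all $r\in I$,
\[
-\widetilde L_ru_r=g_r-m_r(g_r),\qquad m_r(u_r)=0 .
\]
For each $r$ these conditions have only one smooth solution.
\end{prop}

\begin{proof}
\emph{Uniqueness.} Suppose that $u\in H^2$ and that $\widetilde L_ru$ is
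constant. Integration against $m_r$ shows that the constant is zero. Then
\[
\sigma^2\sum_{i,J}m_r\big((X_{i,J}u)^2\big)=-m_r(u\widetilde L_ru)=0 .
\]
So all $X_{i,J}u$ vanish, and hence so does $A_ru$. All brackets of these
fields then annihilate $u$ in the sense of distributions. By Lemma
\ref{lem:br}, $u$ is constant.

\emph{A priori estimate.} For $\kappa\ge0$ put
\[
\cT_{r,\kappa}u=\widetilde L_ru+\kappa\Delta u-\int u\,dx .
\]
We have just seen that $\cT_{r,0}$ is injective on $H^2$. We claim that for
each odd $s\ge3$ and each compact $K\subset\bR^\Lambda$ there are
$C,\kappa_0>0$ such that
\begin{equation}\label{eq:apriori}
\|u\|_s\le C\|\cT_{r,\kappa}u\|_s\qquad
(u\in C^\infty(M),\ r\in K,\ 0\le\kappa\le\kappa_0).
\end{equation}
If not, there are $r_n\to r$, $\kappa_n\to0$ and smooth $u_n$ with
$\|u_n\|_s=1$ and $\|\cT_{r_n,\kappa_n}u_n\|_s\to0$. By Rellich's theorem
we may assume that $u_n$ converges in $H^{s-1}$. The limit lies in the
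kernel of $\cT_{r,0}$, so it is zero.

The Laplacian is the sum of the squares of the standard rotation fields of
the spheres. Hence, by Lemma \ref{lem:br}, the operators
$L_n=\widetilde L_{r_n}+\kappa_n\Delta$ are of the kind considered in Lemma
\ref{lem:comp}. Let $D=(1-\Delta)^{(s-1)/2}$ and $v_n=Du_n$. Then
$\|v_n\|_1=1$ and $\|v_n\|\to0$. Since $D$ commutes with $S$ and $\Delta$,
\[
L_nv_n=DL_nu_n+[A_{r_n},D]u_n .
\]
This is bounded in $H^1$, because $L_nu_n$ is bounded in $H^s$ and
$[A_{r_n},D]$ is a differential operator of order $s-1$, with coefficients
bounded in $C^\infty$. Lemma \ref{lem:comp} now gives $\|v_n\|_1\to0$, a
contradiction.

\emph{Existence.} A real elliptic operator $P$ of second order on a closed
manifold is Fredholm of index zero from $H^2$ to $L^2$, and $u$ is smooth
whenever $Pu$ is \cite[Chapter 5]{Ta}. For $\kappa>0$, the operator
$\cT_{r,\kappa}$ differs from such a $P$ by a map of rank one into the
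constants, so it has both properties. For small $\kappa$ it is injective by
\eqref{eq:apriori}, hence a bijection of $C^\infty(M)$. Given a smooth $h$,
the functions $\cT_{r,\kappa}^{-1}h$ remain bounded in every $H^s$ as
$\kappa\to0$. Any limit point is a smooth solution of $\cT_{r,0}u=h$. Thus
$\cT_r:=\cT_{r,0}$ is a bijection of $C^\infty(M)$, and its inverse is
controlled by \eqref{eq:apriori}.

\emph{Dependence on $r$.} Let $r\mapsto h_r$ be a map from $I$ to
$C^\infty(M)$, and let $u_r=\cT_r^{-1}h_r$. Then
\[
u_{r'}-u_r=\cT_{r'}^{-1}\big[h_{r'}-h_r-(A_{r'}-A_r)u_r\big].
\]
By \eqref{eq:apriori}, $r\mapsto u_r$ is continuous if $r\mapsto h_r$ is.
If $h$ is of class $C^1$ in $r$, the same identity for difference quotients
gives
\[
\partial_{r_i}u_r=\cT_r^{-1}
\big[\partial_{r_i}h_r-(\partial_{r_i}A_r)u_r\big].
\]
By induction on $k$, the map $u$ is of class $C^k$ in $r$ whenever $h$ is.

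Finally take $h=-g$. Integrating $\cT_ru_r=-g_r$ against $m_r$ gives
$\int u_r\,dx=m_r(g_r)$, so $-\widetilde L_ru_r=g_r-m_r(g_r)$. It remains
to subtract $m_r(u_r)$, which is smooth in $r$.
\end{proof}

\section{Structure and regularity of the coefficients}\label{sec:coef}

\begin{proof}[Proof of Proposition \ref{prop:coef}]
Consider two uncoupled oscillators. Write $j=j_{12}$, $u=\cR j$ and
$\mu=\mu_a\otimes\mu_b$, and let $P_t$ be the semigroup on the shell. It
preserves smooth functions, since the diffusion is given by a smooth
stochastic flow on a compact manifold \cite{Kun}. The function
$h(t)=\mu(jP_tu)$ satisfies
\[
h'(t)=-\mu(jP_tj)=-\bE_{a,b}\big(j(t)j(0)\big).
\]
Since $Sj=-(\nu-1)j$, integration by parts and Schwarz's inequality give
\[
h(t)^2\le C\sum_{i,J}\mu\big((X_{i,J}P_tu)^2\big)
=-\frac C{2\sigma^2}\frac d{dt}\mu\big((P_tu)^2\big).
\]
So $h$ is square integrable on $(0,\infty)$ and has a bounded derivative.
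It follows that $h(t)\to0$. The limit \eqref{eq:gamma} therefore exists,
and
\[
\gamma^2(a,b)=h(0)=\mu(j\,\cR j)
=\sigma^2\sum_{i,J}\mu\big((X_{i,J}u)^2\big)\ge0 .
\]
Exchanging the two sites changes the sign of $j$, so $\gamma^2$ is
symmetric.

For the behavior at zero energy, note that a smooth function $\phi$ of
$r$ that is even in each $r_i$ is a smooth function of the variables
$a_i=r_i^2$ on the closed orthant. Indeed $\partial_{a_i}$ acts as
$(2r_i)^{-1}\partial_{r_i}$, which preserves this class because
$\phi'(r)/r=\int_0^1\phi''(tr)\,dt$ for even $\phi$ of one variable. In
particular \eqref{eq:Z} gives $\cZ(a)=a^{\nu-1}\zeta(a)$, with $\zeta$
smooth and positive on $[0,\infty)$.

Apply Proposition \ref{prop:poisson} with $I=\bR^2$ and
$g=w_{12}\circ\Phi$, and call the solution $v$. The function
$r\mapsto m_r(g_rv_r)$ is smooth on $\bR^2$. For $r_1r_2\ne0$ it equals
$\gamma^2(r_1^2,r_2^2)$, by Lemma \ref{lem:Q}, so it is even in each
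variable. It vanishes for $r_1=0$, since then $p_1=0$ and $g_r=0$. Thus
$\gamma^2$ extends smoothly to $[0,\infty)^2$ and, being symmetric,
vanishes on both axes. Hence $\gamma^2=abG$, with
\[
G(a,b)=\int_0^1\!\!\int_0^1(\partial_a\partial_b\gamma^2)(sa,tb)\,ds\,dt .
\]
This function is smooth, symmetric and nonnegative. Substituting in
\eqref{eq:alpha} gives the formula for $\alpha$, with
\[
G_1=\frac{(\partial_a-\partial_b)\big[\zeta(a)\zeta(b)G(a,b)\big]}
{\zeta(a)\zeta(b)} .\qedhere
\]
\end{proof}

\end{document}
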